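\documentclass{siamltex}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newenvironment{remark}{\par\smallskip\noindent{\sc Remark.} }{\par\smallskip}
\newtheorem{Assump}{Assumption}

\title{Bursting in a nonlinear neuron model with resets: an elementary proof of period-incrementing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rubin, Signerska-Rynkowska, Touboul and Vidal showed that a nonlinear integrate-and-fire neuron with slow adaptation has stable bursts whose length grows one spike at a time as the reset voltage increases, and that these bursts attract all initial conditions outside a set of small measure. We give a short, self-contained proof of their theorem. Two differential inequalities locate the adaptation variable at the spike, and one integrating factor gives the slope of the adaptation map. No slow manifold or other result of singular perturbation theory is used. A further application of the slope formula shows that the exceptional set has measure zero in the whole real line.
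\end{abstract}

\begin{keywords}
hybrid dynamical systems, adaptation map, period-incrementing, spike-adding, neuronal bursting
\end{keywords}

\begin{AMS}
37C27, 37E05, 37N25, 92C20
\end{AMS}

\section*{Introduction}

Many neurons fire in bursts, that is, in groups of spikes separated by silent intervals. Two variables suffice to reproduce this behavior if each spike is replaced by a reset, as in the models of \cite{izhikevich,brette-gerstner,touboul}. The firing pattern is then encoded by a map of the line, the adaptation map of Touboul and Brette \cite{touboul-brette}, whose periodic orbits correspond to bursts. Their simulations indicated that the period increases in unit steps with the reset voltage.

Rubin, Signerska-Rynkowska, Touboul and Vidal \cite{RSTV} established this for slow adaptation. In the spirit of Rinzel and Troy \cite{rinzel-troy}, they compare the adaptation map with a discontinuous piecewise linear map, and the comparison is the hard part of their work. The values of the map are obtained from Fenichel slow manifolds continued past a fold. Its slope is obtained from a concavity result of \cite{touboul-brette} and from a chain of auxiliary sections, between which the flow box theorem and the slow divergence integral are applied. The theorem then follows from a criterion on the ordering of the critical orbit and from estimates on the lengths of preimages. We know of no other proof for this class of models. For a piecewise linear model, whose flow is explicit, bursting cycles and the canards between them were later studied by Desroches, Kowalczyk and Rodrigues \cite{DKR}.

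The present paper keeps the plan of \cite{RSTV}, which is to compare with the piecewise linear map and then show that an iterate contracts, but carries it out with elementary calculus. After multiplication by an integrating factor, the velocity of the voltage increases along every trajectory. The slope of the adaptation map is the ratio of the initial to the final value of this increasing quantity. Hence a lower bound on its growth along one convenient piece of the trajectory proves contraction, and the passage near the fold need not be examined. The ratio formula is a form of the classical divergence formula for planar Poincar\'e maps \cite[Section 3.4]{perko}. Transverse contraction estimates were earlier applied to these neuron models by Foxall, Edwards, Ibrahim and van den Driessche \cite{foxall}, to obtain conditions for regular spiking.

Section~\ref{sec:model} presents the model and the results. Section~\ref{sec:limit} estimates the adaptation map, and Section~\ref{sec:incr} deduces the period-incrementing theorem. Section~\ref{sec:null} improves its measure estimate.

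\section{Background and results}\label{sec:model}

\subsection{The neuron model and its adaptation map}

Between spikes, the voltage $v$ and the adaptation variable $w$ obey
\begin{equation}\label{eq:model}
\dot v=F(v)-w+I,\qquad \dot w=\eps(bv-w),
\end{equation}
with $\eps,b>0$ and $I\in\R$. A spike occurs when $v$ blows up. The voltage is then reset to $v_R$, and $w$ is increased by a constant $d>0$. The following hypotheses are implied by those of \cite{RSTV}.

\begin{Assump}
The function $F$ is $C^1$ and strictly convex, $F'$ takes a negative value, and there are $\alpha,\eta>0$ such that $F(v)\ge\alpha v^{2+\eta}$ for all large $v$.
\end{Assump}

\begin{Assump}
For all $v\in\R$ we have $F(v)+I>bv$.
\end{Assump}

We write
\[
f(v)=F(v)+I,\qquad g(v)=f(v)-bv .
\]
Both functions tend to $+\infty$ as $v\to\pm\infty$. Thus $f$ attains its minimum $w_F$ at a unique point $v_F$, and $m:=\min g>0$. Moreover, $1/g(v)$ and $v/g(v)$ are integrable at $+\infty$. As in \cite{RSTV}, we take $v_R>v_F$ and set $w^*=f(v_R)$.

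\begin{definition}
Let $(V(t),W(t))$ be the solution of \eqref{eq:model} starting from $(v_R,w)$, and let $T$ be its blow-up time. The \emph{adaptation map} is $\Phi(w)=W(T^-)+d$.
\end{definition}

The map depends on $\eps$ and $v_R$. It is well defined and $C^1$ on $\R$; this is known \cite{touboul-brette} and is also proved below. An orbit of period $k$ has \emph{itinerary} $\mathcal L^{k-1}\mathcal R$ if $k-1$ of its points are smaller than $w^*$ and one is larger. The interval $[\Phi^2(w^*),\Phi(w^*)]$ is the \emph{dynamical core}, and $\Lambda$ denotes Lebesgue measure.

\subsection{Overview of the results}

As $\eps\to0$, the map $\Phi$ approaches
\[
\Phi_0(w)=\begin{cases} w+d, & w\le w^*,\\ w_F+d, & w>w^*\end{cases}
\]
(Proposition~\ref{prop:limit}). The points $w_F+d,\dots,w_F+kd$ form a cycle of $\Phi_0$ when $v_R$ lies in
\[
U_k=\{v_R>v_F:\ w_F+(k-1)d<f(v_R)<w_F+kd\}.
\]
Since $f$ increases from $w_F$ to $\infty$ on $[v_F,\infty)$, the sets $U_k$ are nonempty open intervals, and $U_k$ lies to the left of $U_{k+1}$. Theorem~\ref{thm:incr} says that the cycle persists on any compact subinterval of $U_k$ and attracts most initial conditions. This is the period-incrementing theorem of \cite[Section 3]{RSTV}, where the exceptional set is defined as a subset of the dynamical core. Theorem~\ref{thm:null} removes the restriction to the core and shows that almost every real initial condition is attracted.

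\section{The adaptation map near the singular limit}\label{sec:limit}

Fix a compact interval $J\subset(v_F,\infty)$ and numbers $M>\max_J|f|$ and $\delta>0$. We denote by $C$ and $c$ positive constants that may change from line to line. These constants, those implied by $O(\cdot)$, and the meaning of ``small $\eps$'' depend only on $F,I,b,d,J,M$ and $\delta$. In particular, all estimates are uniform in $v_R\in J$ and $|w|\le M$.

\begin{proposition}\label{prop:limit}
For small $\eps$:
\begin{itemize}
\item[(i)] if $-M\le w\le w^*$, then $\Phi(w)=w+d+O(\sqrt\eps)$ and $0\le\Phi'(w)<1$;
\item[(ii)] if $w^*+\delta\le w\le M$, then $\Phi(w)=w_F+d+O(\sqrt\eps)$ and $|\Phi'(w)|\le\frac12$.
\end{itemize}
\end{proposition}

The proof uses one lemma for the values of $\Phi$ and one for its slope. Along the trajectory from $(v_R,w)$, put
\[
u=\dot V=f(V)-W,\qquad \rho(t)=\exp\int_0^t\big(\eps-f'(V(r))\big)\,dr,\qquad Q=\rho u .
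\]
Then $\dot W=\eps(u-g(V))$, so that $\dot u=(f'(V)-\eps)u+\eps g(V)$. This gives the basic identity
\begin{equation}\label{eq:Q}
\dot Q=\eps\rho\,g(V)>0,\qquad Q(0)=w^*-w .
\end{equation}

While $u<0$ we have $\dot W\le-\eps m$, and the trajectory stays in the compact region $f(V)\le W\le w$. Together with \eqref{eq:Q}, this shows that there is a finite time $\tau\ge0$ with $u<0$ before $\tau$ and $u>0$ after $\tau$. Let $s=V(\tau)$ be the lowest voltage reached. If $w\le w^*$, then $\tau=0$ and $s=v_R$. If $w>w^*$, then $s<v_R$ and $W(\tau)=f(s)<w$. We define
\[
\ell=\begin{cases} w, & w\le w^*,\\ f(\max\{s,v_F\}), & w>w^*,\end{cases}
\]
and note that $s$ and $\ell$ are $O(1)$. The first lemma says that the spike occurs near the level $\ell$.

\begin{lemma}\label{lem:value}
The voltage blows up in finite time, and $W$ has a finite limit at the blow-up. For $t\ge\tau$ we have $W\ge\ell-C\sqrt\eps$, and if also $V\ge v_F$, then $W\le\ell+C\eps$. In particular, $\Phi(w)=\ell+d+O(\sqrt\eps)$ for small $\eps$.
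\end{lemma}

\begin{proof}
After time $\tau$ the trajectory is a graph over $v$, with
\[
\frac{dW}{dv}=\eps\,\frac{bv-W}{f(v)-W},\qquad W<f(v).
\]
By the definition of $\ell$, we have $W(\tau)\ge\ell$ and $f\ge\ell$ on $[s,\infty)$. Write $x_+=\max\{x,0\}$. Wherever $W<\ell$,
\[
\frac{d}{dv}\,\frac{(\ell-W)^2}{2}=\eps\,\frac{\ell-W}{f(v)-W}\,(W-bv)\le\eps(\ell-bv)_+ ,
\]
because the fraction lies in $(0,1]$. Integration gives the lower bound:
\begin{equation}\label{eq:lower}
(\ell-W)_+^2\le2\eps\int_s^\infty(\ell-bv)_+\,dv\le C\eps .
\end{equation}

Next, $W\le\ell$ at $v=\max\{s,v_F\}$. The slope $dW/dv$ is positive only where $W<bv$, and there $f(v)-W>g(v)$. So the slope is at most $\eps(bv-\ell)_+/g(v)$ wherever $W>\ell$. From $v=\max\{s,v_F\}$ onwards we therefore have
\[
W-\ell\le\eps\int_{v_F}^\infty\frac{(bv-\ell)_+}{g(v)}\,dv\le C\eps .
\]

Thus $W$ is bounded. If $V$ were also bounded, the solution would exist for all time, which is impossible because $\frac{d}{dt}(W-\eps V)=-\eps g(V)\le-\eps m$. Hence $V\to\infty$, and eventually $bV>W$. From then on $W$ increases, so it converges, and $\dot V>g(V)$, so $T$ is finite.
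\end{proof}

For $\eps\le1$, it follows that the part of the trajectory in $\{v\le v_R\}$ lies in a fixed compact set. Therefore
\begin{equation}\label{eq:slow}
|u|\le C\quad\text{and}\quad|\dot W|\le C\eps\qquad\text{while }V\le v_R .
\end{equation}

\begin{lemma}\label{lem:slope}
The limit $Q(T):=\lim_{t\uparrow T}Q(t)$ is positive and finite, the map $\Phi$ is $C^1$, and
\begin{equation}\label{eq:slope}
\Phi'(w)=\frac{Q(0)}{Q(T)}=\frac{w^*-w}{Q(T)}\qquad\text{for all }w\in\R .
\end{equation}
\end{lemma}

\begin{proof}
The vectors $(\dot V,\dot W)$ and $(\partial_wV,\partial_wW)$ solve the variational equation of \eqref{eq:model}, whose matrix has trace $f'(V)-\eps$. By Liouville's formula, their determinant is
\[
u\,\partial_wW-\dot W\,\partial_wV=Q(0)/\rho .
\]
For $\theta>v_R$, the trajectory crosses $\{v=\theta\}$ once and transversally, at a time $t_\theta(w)$. Differentiating $V(t_\theta)=\theta$ gives $t_\theta'=-\partial_wV/u$, whence
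\begin{equation}\label{eq:section}
\frac{d}{dw}\big[W(t_\theta)\big]=\partial_wW-\frac{\dot W\,\partial_wV}{u}=\frac{Q(0)}{Q(t_\theta)} .
\end{equation}
After time $\tau$ we have $Q>0$, and \eqref{eq:Q} can be written as
\begin{equation}\label{eq:log}
\frac{d}{dv}\log Q=\frac{\eps g(v)}{u^2}.
\end{equation}
Since $W$ is bounded uniformly in $|w|\le M$, we have $u\ge g(v)$ beyond a fixed value of $v$. There \eqref{eq:log} is at most $\eps/g(v)$, which is integrable. So $\log Q(t_\theta)$ converges uniformly on $[-M,M]$ as $\theta\to\infty$, and we may pass to the limit in \eqref{eq:section}. As $M$ can be taken arbitrarily large, the lemma follows.
\end{proof}

\medskip
\noindent\emph{Proof of Proposition~\ref{prop:limit}.}
For (i), we have $\ell=w$ and $0\le Q(0)<Q(T)$, so the two lemmas apply directly.

For (ii), let $a<v_F$ be the point with $f(a)=w^*$, so that $f\le w^*$ on $[a,v_R]$. As long as $V\ge a$ and $W\ge w^*+\delta/2$, we have $\dot V\le-\delta/2$. By \eqref{eq:slow}, for small $\eps$ the trajectory therefore reaches $\{v=a\}$ at a time $t_1\le2(v_R-a)/\delta$, with $W(t_1)\ge w^*+\delta/2$. Hence $s<v_F$ and $\ell=w_F$, and Lemma~\ref{lem:value} gives the value of $\Phi$. Since $t_1$ is bounded, we also have $\rho(t_1)\ge c$.

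The trajectory returns to $\{v=a\}$ at a time $t_2>\tau$, with $W(t_2)<f(a)=w^*$. It has lost at least $\delta/2$ in height, so $t_2-t_1\ge c/\eps$ by \eqref{eq:slow}. On $[t_1,t_2]$ we have $V\le a$, and thus $\dot\rho/\rho\ge-f'(a)\ge c$. Keeping only this time interval in the integral of \eqref{eq:Q}, we find
\[
Q(T)\ge Q(0)+\eps m\,\rho(t_1)\int_0^{c/\eps}e^{ct}\,dt .
\]
Since $|Q(0)|\le2M$, the right-hand side tends to infinity uniformly as $\eps\to0$. By \eqref{eq:slope}, $|\Phi'(w)|\le\frac12$ for small $\eps$. \hfill$\square$

\section{Period-incrementing for slow adaptation}\label{sec:incr}

We now iterate Proposition~\ref{prop:limit} a bounded number of times.

\begin{theorem}[Period-incrementing \cite{RSTV}]\label{thm:incr}
Let $N\ge3$, and choose any compact intervals $J_k\subset U_k$ for $2\le k\le N$; these intervals are ordered by $k$. There is $\tilde\eps>0$ such that, whenever $0<\eps\le\tilde\eps$ and $v_R\in J_k$, the map $\Phi$ has an asymptotically stable orbit of period $k$ with itinerary $\mathcal L^{k-1}\mathcal R$.

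Let $H_\eps\subset\R$ be the set of points not attracted by this orbit. Given $\zeta>0$, one can choose $\tilde\eps$ so that, for all these $\eps$ and $v_R$, the part of $H_\eps$ in the dynamical core has measure less than $\zeta$. The same holds with any prescribed bounded interval in place of the core.
\end{theorem}

\begin{proof}
There are finitely many values of $k$, so it suffices to treat one. Take $J=J_k$, any $M\ge|w_F|+(k+2)d$, and any $\delta>0$ so small that
\begin{equation}\label{eq:gap}
w_F+(k-1)d+2\delta\le w^*\le w_F+kd-2\delta\qquad\text{for all }v_R\in J .
\end{equation}
In particular $4\delta\le d$. Set $P=[w^*+\delta,M]$.

\emph{The periodic orbit.} Let $w\in P$. One application of Proposition~\ref{prop:limit}(ii), followed by $k-1$ applications of (i), gives
\[
\Phi^i(w)=w_F+id+O(\sqrt\eps),\qquad 1\le i\le k .
\]
Indeed, for small $\eps$, \eqref{eq:gap} places the iterates with $i<k$ in $[-M,w^*)$, so that (i) applies at each step. It also places the last iterate in the interior of $P$. By the chain rule, $|(\Phi^k)'|\le\frac12$ on $P$. Thus $\Phi^k$ is a contraction of $P$ into its interior. The orbit of its fixed point is asymptotically stable, has itinerary $\mathcal L^{k-1}\mathcal R$ and hence least period $k$, and attracts all of $P$. Increasing $M$ or decreasing $\delta$ only enlarges $P$, and so yields the same orbit.

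\emph{The exceptional set.} Let $w\in[-M,M]$ be at distance at least $2\delta$ from $w^*+d\mathbb Z$. If $w>w^*$, then $w\in P$. Otherwise, let $n\le2M/d+1$ be the least integer with $w+nd>w^*$. Then $w+id\le w^*-2\delta$ for $i<n$, and $w^*+2\delta\le w+nd\le M-d$. Applying (i) $n$ times gives $\Phi^n(w)=w+nd+O(\sqrt\eps)\in P$ for small $\eps$. In both cases $w$ is attracted. Consequently
\[
\Lambda\big(H_\eps\cap[-M,M]\big)\le4\delta\,(2M/d+2),
\]
which is less than $\zeta$ if $\delta$ is chosen small enough after $M$. Finally, $[-M,M]$ contains the dynamical core, since $\Phi(w^*)=w^*+d+O(\sqrt\eps)\in P$ and $\Phi^2(w^*)=w_F+d+O(\sqrt\eps)$.
\end{proof}

\section{Attraction of almost every initial condition}\label{sec:null}

The theorem of \cite{RSTV} is now proved. In this section we strengthen its second assertion.

\begin{theorem}\label{thm:null}
In Theorem~\ref{thm:incr}, one can choose $\tilde\eps$ so that $\Lambda(H_\eps)=0$ for all $0<\eps\le\tilde\eps$ and all $v_R\in J_k$, $2\le k\le N$.
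\end{theorem}

The reason is that $\Phi$ is very steep where it falls from its maximum to its plateau. The corresponding trajectories are canards, which follow the repelling branch of the $v$-nullcline (compare \cite{DKR}). We treat them by the argument for Proposition~\ref{prop:limit}(ii), with $\rho$ now decreasing.

\begin{lemma}\label{lem:steep}
Let $\eps$ be small, $|w|\le M$ and $\Phi(w)\le w^*+d-\delta$.
\begin{itemize}
\item[(i)] If $w\le w^*$, then $\Phi'(w)\ge\frac12$.
\item[(ii)] If $w>w^*$ and $\Phi(w)\ge w_F+d+\delta$, then $|\Phi'(w)|\ge e^{c/\eps}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\sigma$ be the unique time in $[\tau,T)$ with $V(\sigma)=v_R$. By Lemma~\ref{lem:value}, $\ell\le w^*-2\delta/3$, and $W\le w^*-\delta/2$ for $t\ge\sigma$. For these times,
\[
u\ge f(V)-f(v_R)+\delta/2\ge c\,g(V),
\]
because the middle expression is at least $\delta/2$ and is asymptotic to $g(V)$ at infinity. Integrating \eqref{eq:log} gives $Q(T)\le e^{C\eps}Q(\sigma)\le2Q(\sigma)$. In case (i) we have $\sigma=0$, and \eqref{eq:slope} concludes.

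In case (ii), Lemma~\ref{lem:value} gives $\ell\ge w_F+\delta/2$. This forces $s>v_F$ and $f(s)=\ell$, so $f'(s)\ge\delta/(2(v_R-v_F))$ by convexity. Since $V\ge s$, we get $\dot\rho/\rho\le-c$ along the whole trajectory. With \eqref{eq:slow}, this yields
\[
Q(T)\le2\rho(\sigma)u(\sigma)\le C\rho(\tau).
\]
During $[0,\tau]$, $W$ falls from $w>w^*$ to $\ell\le w^*-2\delta/3$, so $\tau\ge c/\eps$ by \eqref{eq:slow}. As $Q(\tau)=0$, identity \eqref{eq:Q} gives
\[
|Q(0)|=\eps\int_0^\tau\rho\,g(V)\,dt\ge\eps m\,\rho(\tau)\int_0^{c/\eps}e^{ct}\,dt .
\]
Dividing the two estimates proves (ii), with a smaller $c$.
\end{proof}

\medskip
\noindent\emph{Proof of Theorem~\ref{thm:null}.}
Fix $k$, $M$ and $\delta$ as in \eqref{eq:gap}. The set $H_\eps$ is closed and forward invariant. Since it is disjoint from $P$,
\[
E:=H_\eps\cap(w^*,M]\subset(w^*,w^*+\delta).
\]
By \eqref{eq:slope}, $\Phi$ increases up to $w^*$ and decreases afterwards, so $\Phi\le\Phi(w^*)\le M$ on $\R$. For $w\le w^*$, the integral in \eqref{eq:lower} is largest when $w=w^*$. Hence $\Phi(w)\ge w+d/2$ on all of $(-\infty,w^*]$ for small $\eps$. Every orbit therefore visits $(w^*,M]$ at some positive time, and $H_\eps\subset\bigcup_{n\ge1}\Phi^{-n}(E)$. Preimages of null sets are null, because $\Phi$ is $C^1$ with a single critical point. So it suffices to prove that $\Lambda(E)=0$.

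Let $w\in E$, and let $n\ge1$ be its first return time to $E$. Since $\ell\ge w_F$, we have $\Phi(w)\ge w_F+d-C\sqrt\eps$. The iterates $\Phi^i(w)$ with $1\le i<n$ thus lie in $[-M,w^*]$ and increase by at least $d/2$ at each step. So $n\le C$, and Proposition~\ref{prop:limit}(i) gives
\[
w^*<\Phi^n(w)=\Phi(w)+(n-1)d+O(\sqrt\eps)<w^*+\delta .
\]
By \eqref{eq:gap}, the right inequality forces $n\le k-1$, and the left one then forces $\Phi(w)\ge w_F+d+\delta$. Moreover, $\Phi^i(w)<w^*+\delta\le w^*+d-\delta$ for $1\le i\le n$. Lemma~\ref{lem:steep} therefore applies at each step, and for small $\eps$
\[
|(\Phi^n)'(w)|\ge2^{-k}e^{c/\eps}\ge k .
\]

Let $E_n$ be the Borel set of points of $E$ with first return time $n$. On $E_n$, the map $\Phi^n$ consists of the decreasing branch of $\Phi$ followed $n-1$ times by the increasing branch. It is thus injective, with values in $E$, and a change of variables gives $k\Lambda(E_n)\le\Lambda(E)$. Summing over $1\le n\le k-1$, we obtain $k\Lambda(E)\le(k-1)\Lambda(E)$. Since $E$ is bounded, $\Lambda(E)=0$. \hfill$\square$

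\begin{remark}
The set $H_\eps$ is not empty. For $k\ge3$ our estimates give $\Phi^2(w^*)<\Phi^3(w^*)<w^*<\Phi(w^*)$, and under this condition $\Phi$ has periodic orbits of all periods and is topologically chaotic \cite[Section 4]{RSTV}.
\end{remark}

\section{Discussion}

Both slope estimates come from the monotone quantity $Q$ and from the fact that a descent of fixed height takes a time of order at least $1/\eps$. A descent to the left of the fold makes $Q(T)$ much larger than $|Q(0)|$, which gives the stability of the bursts. A descent to the right of the fold, on a trajectory that stays there, has the opposite effect and makes the exceptional set null. The argument uses only one derivative of $F$, where \cite{RSTV} assumes three.

The intervals $J_k$ may fill as much of $U_k$ as one wishes. Thus, in a compact range of reset voltages with $w^*>w_F+d$, any other asymptotic behavior of a set of initial conditions of positive measure is confined, as $\eps\to0$, to shrinking neighborhoods of the transition values $f(v_R)=w_F+kd$. We have not studied these transitions, where \cite{RSTV} finds numerical evidence of metric chaos.

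\begin{thebibliography}{9}

\bibitem{brette-gerstner}
{\sc R.~Brette and W.~Gerstner}, {\em Adaptive exponential integrate-and-fire model as an effective description of neuronal activity}, J. Neurophysiol., 94 (2005), pp.~3637--3642.

\bibitem{DKR}
{\sc M.~Desroches, P.~Kowalczyk, and S.~Rodrigues}, {\em Spike-adding and reset-induced canard cycles in adaptive integrate and fire models}, arXiv:2101.12507, 2021.

\bibitem{foxall}
{\sc E.~Foxall, R.~Edwards, S.~Ibrahim, and P.~van~den Driessche}, {\em A contraction argument for two-dimensional spiking neuron models}, SIAM J. Appl. Dyn. Syst., 11 (2012), pp.~540--566.

\bibitem{izhikevich}
{\sc E.~M. Izhikevich}, {\em Simple model of spiking neurons}, IEEE Trans. Neural Networks, 14 (2003), pp.~1569--1572.

\bibitem{perko}
{\sc L.~Perko}, {\em Differential Equations and Dynamical Systems}, 3rd ed., Springer, New York, 2001.

\bibitem{rinzel-troy}
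{\sc J.~Rinzel and W.~C. Troy}, {\em A one-variable map analysis of bursting in the Belousov--Zhabotinskii reaction}, in Nonlinear Partial Differential Equations, Contemp. Math. 17, AMS, Providence, 1983.

\bibitem{RSTV}
{\sc J.~E. Rubin, J.~Signerska-Rynkowska, J.~D. Touboul, and A.~Vidal}, {\em Wild oscillations in a nonlinear neuron model with resets: (I) Bursting, spike adding and chaos}, arXiv:1611.02740, 2016.

\bibitem{touboul}
{\sc J.~Touboul}, {\em Bifurcation analysis of a general class of nonlinear integrate-and-fire neurons}, SIAM J. Appl. Math., 68 (2008), pp.~1045--1079.

\bibitem{touboul-brette}
{\sc J.~Touboul and R.~Brette}, {\em Spiking dynamics of bidimensional integrate-and-fire neurons}, SIAM J. Appl. Dyn. Syst., 8 (2009), pp.~1462--1506.

\end{thebibliography}
\end{document}
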